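\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ga}{\Gamma}
\newcommand{\pc}{{\rm Pc}}
\newcommand{\C}{{\rm C}}
\newcommand{\No}{{\rm N}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Finitely presented subgroups with few generators]{Finitely presented subgroups of right angled Artin groups with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

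\begin{abstract}
We prove that every subgroup of a right angled Artin group embeds in a $3$-generated finitely presented group which is again a subgroup of a right angled Artin group. This answers two questions of Minasyan, and the number $3$ is best possible. We also extend his theorem on special HNN-extensions from normal subgroups to arbitrary ones. As a consequence, $3$-generated finitely presented groups of cohomological dimension $2$ can require ambient right angled Artin groups of arbitrarily large dimension.

Finally, we show that the largest number $\delta(n)$ of factors in an $n$-generated finitely presented full subdirect product of limit groups satisfies $2^{cn\log n}\le \delta(n)\le 2^{45n^2}$ for large $n$. In particular, $\delta(n)$ grows faster than any exponential function.
\end{abstract}

\maketitle

\section{Introduction}
Let $\ga$ be a finite simplicial graph. The \emph{right angled Artin group} $A(\ga)$ is generated by the vertices of $\ga$, subject to the relations that adjacent vertices commute. Its cohomological dimension $\cd(A(\ga))$ is the largest size of a clique in $\ga$. As in \cite{Min}, we write $\cA$ for the class of groups that embed in right angled Artin groups, and we call a group \emph{$n$-generated} if it has a generating set with at most $n$ elements.

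By a theorem of Baudisch \cite{Baud}, every $2$-generated group in $\cA$ is free or free abelian. Casals-Ruiz and Kazachkov \cite{C-K} asked whether, for each $n$, a single right angled Artin group contains all the $n$-generated members of $\cA$. Minasyan \cite[Prop.~1.1]{Min} showed that this fails for $n=3$: the direct power $\F_2^d$ of the free group of rank $2$ has a $3$-generated subgroup containing $\Z^d$. His examples are not finitely presented for $d\ge2$, and he raised the following two problems.

\begin{question}[{\cite[Question 2]{Min}}]\label{q:1}
Is there an $n$ such that, for every $d$, some $n$-generated finitely presented group in $\cA$ contains $\Z^d$ (and/or has cohomological dimension $d$)?
\end{question}

\begin{question}[{\cite[Question 3]{Min}}]\label{q:2}
Is there an $n$ such that each group in $\cA$ embeds in an $n$-generated group in $\cA$? If so, can the latter group be taken finitely presented?
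\end{question}

Question \ref{q:2} asks for a version of the Higman--Neumann--Neumann embedding theorem \cite{H-N-N} inside $\cA$. The closest earlier result known to us is due to Bridson \cite{Bri}, who constructed finitely presented subgroups of $\F_2^d$ which contain $\Z^d$ and have $O(\log d)$ generators. Our main theorem gives positive answers to both questions.

\begin{thm}\label{thm:main}
Every group $H\in\cA$ embeds in a $3$-generated finitely presented group $G\in\cA$. Moreover, $G$ can be chosen to have a finite classifying space.
\end{thm}

Baudisch's theorem shows that $3$ cannot be replaced by $2$. Taking $H=\Z^d$ answers Question~\ref{q:1}, and a variation of the construction produces groups of any prescribed cohomological dimension (Remark~\ref{rem:cd}).

We next turn to groups of small dimension. The \emph{special HNN-extension} of a group $F$ with respect to a subgroup $H$ is
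\begin{equation}\label{eq:HNN}
\langle F,z \,\|\, zhz^{-1}=h,\ h\in H\rangle .
\end{equation}
Minasyan \cite[Thm.~1.2]{Min} proved that if $H$ is normal, then a right angled Artin group containing \eqref{eq:HNN} also contains $F/H$. We remove the normality assumption and obtain an additional restriction in terms of the dimension.

\begin{thm}\label{thm:core}
Let $F$ be a group with a generating set $S$, let $H\leqslant F$ be any subgroup, and let $N=\bigcap_{g\in F}gHg^{-1}$. Suppose that the group \eqref{eq:HNN} embeds in a right angled Artin group $A$ with $\cd(A)=d$. Then
\begin{itemize}
\item[(i)] $N$ is the intersection of the conjugates $gHg^{-1}$ for which $g$ has $S$-length at most $2d$;
\item[(ii)] $F/N$ embeds in $A$.
\end{itemize}
\end{thm}

Claim (i) is useful when $H$ is finitely generated, and so it yields finitely presented examples.

\begin{cor}\label{cor:B_d}
For every $d\in\N$ the group
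$$B_d=\langle a,b,t \,\|\, [t^iat^{-i},b]=1,\ |i|\le 2d\rangle$$
belongs to $\cA$ and has cohomological dimension $2$, but every right angled Artin group $A$ containing it has $\cd(A)>d$.
\end{cor}

This strengthens both \cite[Cor.~1.3]{Min}, where the examples have $4$ generators and are not finitely presented, and \cite[Cor.~5.4]{Min}, where they have dimension at most $3$ and the number of generators is unbounded.

Inside direct products of free groups the situation is different from that of Theorem~\ref{thm:main}. Let $\delta(n)$ be the largest $d$ for which some direct product of $d$ limit groups has an $n$-generated finitely presented subgroup meeting each factor non-trivially. Minasyan \cite[Thm.~1.4 and Rem.~3.5]{Min} proved that $\delta(n)\le 2^{C_\varepsilon n^{2+\varepsilon}}$ for each $\varepsilon>0$, and asked for a polynomial bound. Bridson \cite{Bri} showed that there is none, as his examples give $\delta(n)\ge 2^{\lfloor n/2\rfloor}-1$. We improve both estimates, and find that there is no exponential bound either.

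\begin{thm}\label{thm:delta}
There is a constant $c>0$ such that, for all sufficiently large $n$,
$$2^{cn\log n}\le\delta(n)\le 2^{45n^2}.$$
The lower bound is realized by subgroups of direct powers of $\F_2$.
\end{thm}

The upper bound comes from Minasyan's argument with sharper counting. The lower bound uses the derandomized squaring of Rozenman and Vadhan \cite{R-V}. We have not been able to close the gap between them, and Remark~\ref{rem:barrier} describes one obstacle.

\begin{question}
Does $\log\delta(n)$ grow quadratically?
\end{question}

\section{Background on right angled Artin groups}\label{sec:back}
We write $u\sim v$ when the vertices $u$ and $v$ are adjacent. In the proofs we also use the groups $A(\ga)$ for infinite graphs $\ga$, but the class $\cA$ always refers to finite graphs. The following facts can be found in \cite{A-M,Charney,Serv}.

A word in the generators of $A=A(\ga)$ is \emph{reduced} if it has no subword $v^{\epsilon}wv^{-\epsilon}$, with $\epsilon=\pm1$, in which all letters of $w$ are adjacent to $v$. Any word can be made reduced by deleting such pairs $v^{\epsilon},v^{-\epsilon}$. Two reduced words represent the same element if and only if they differ by swaps of consecutive commuting letters. The set of vertices occurring in a reduced word for $g$ is denoted $\supp(g)$.

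A set $U$ of vertices generates the \emph{full subgroup} $A_U$. This is the right angled Artin group of the full subgraph on $U$, and there is a retraction $\rho_U:A\to A_U$ killing the other vertices. Conjugates of full subgroups are called \emph{parabolic}. Let $\ga$ be finite. Then each subset $M\subseteq A$ lies in a smallest parabolic subgroup $\pc(M)$, and
\begin{equation}\label{eq:norm}
\No_A(A_U)=A_U\times A_{\link(U)},
\end{equation}
where $\link(U)$ consists of the vertices adjacent to all of $U$ \cite[Props.~3.10, 3.13]{A-M}.

We use the centralizer theorem of Servatius \cite{Serv} in the following form. Every non-trivial element of $A$ has a conjugate $z$ such that
\begin{equation}\label{eq:centr}
\C_A(z)=\langle z_1\rangle\times\dots\times\langle z_k\rangle\times A_L .
\end{equation}
Here $T_1,\dots,T_k,L$ are disjoint sets of vertices, any two vertices from different sets are adjacent, and $z_i$ is a non-trivial element of $A_{T_i}$ whose centralizer in $A_{T_i}$ is $\langle z_i\rangle$.

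The next lemma is also standard.

\begin{lemma}\label{lem:unfold}
Let $B$ be a right angled Artin group whose graph has vertex set $V\sqcup T$. For $u\in V$ let $L_u\leqslant B_T$ be generated by the vertices of $T$ adjacent to $u$. Let $\Lambda$ be the graph with vertices $(u,gL_u)$, where $u\in V$ and $g\in B_T$, in which $(u,gL_u)\sim(v,hL_v)$ if and only if $u\sim v$ and $gL_u\cap hL_v\neq\emptyset$. Then $B\cong A(\Lambda)\rtimes B_T$, where $B_T$ acts on $\Lambda$ by left multiplication.
\end{lemma}

\begin{proof}
The assignments $(u,gL_u)\mapsto gug^{-1}$ and $u\mapsto(u,L_u)$, extended by the identity on $B_T$, respect the defining relations and are inverse to each other.
\end{proof}

\section{Two constructions of subgroups}
The group in Theorem \ref{thm:main} will be a subgroup of $A(\ga)\rtimes\Z$ for an infinite periodic graph $\ga$. Our first task is to place such semidirect products in $\cA$. We do this by sending a generator to a product of several generators, a device used in \cite{C-W,K-K}.

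\begin{prop}\label{prop:periodic}
Let $V$ be a finite set, and let $\ga$ be a graph without isolated vertices on the vertex set $\{u_i \mid u\in V,\ i\in\Z\}$, invariant under the shift $t:u_i\mapsto u_{i+1}$. Suppose that $u_i\not\sim u_j$ for all $u,i,j$, and that for $u\neq v$ the set $I_{uv}=\{n\in\Z\mid u_n\sim v_0\}$ is a finite, possibly empty, interval. Then $A(\ga)\rtimes\langle t\rangle\in\cA$.
\end{prop}

\begin{proof}
First consider the group with generators $y_1,\dots,y_m$, in which $y_k$ and $y_l$ commute when $|k-l|\ge2$. We claim that
\begin{equation}\label{eq:cone}
(y_1\cdots y_m)^n\in\langle y_1,\dots,y_{m-1}\rangle\langle y_2,\dots,y_m\rangle \iff 0\le n\le m-1 .
\end{equation}
This is clear for $m=1$, so let $m\ge2$. If $0\le n\le m-1$, then
$$(y_1\cdots y_m)^n=\prod_{k=0}^{n-1}(y_1\cdots y_{n-k})\cdot\prod_{k=0}^{n-1}(y_{n-k+1}\cdots y_m),$$
as required. If $n<0$ or $n\ge m$, then the reduced word $(y_1\cdots y_m)^n$ contains $y_m^{\pm1},y_{m-1}^{\pm1},\dots,y_1^{\pm1}$ as a subsequence. Swaps of commuting letters preserve this subsequence. On the other hand, each element of the product of subgroups in \eqref{eq:cone} has a reduced word in which no $y_m^{\pm1}$ precedes a $y_1^{\pm1}$. This proves \eqref{eq:cone}.

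For each unordered pair $\{u,v\}$ with $I_{uv}\ne\emptyset$ choose an ordering $e=(u,v)$, and write $I_{uv}=[\alpha_e,\alpha_e+m_e-1]$. Let $T$ consist of new vertices $y_{e,1},\dots,y_{e,m_e}$, for all these $e$. Let $B$ be the right angled Artin group on $V\sqcup T$ in which two distinct vertices are adjacent, except in two cases:
\begin{itemize}
\item they are consecutive in a sequence $u,y_{e,1},\dots,y_{e,m_e},v$, where $e=(u,v)$;
\item they are vertices $u,v\in V$ with $I_{uv}=\emptyset$.
\end{itemize}
Then $B_T$ is the direct product of the groups $Y_e=\langle y_{e,1},\dots,y_{e,m_e}\rangle$. In the notation of Lemma \ref{lem:unfold}, $L_u$ contains $Y_e$ unless $u$ belongs to $e$. Put
$$\tau_e=y_{e,1}\cdots y_{e,m_e},\qquad \tau=\prod_e\tau_e,\qquad g_u=\prod_{e=(u,\,\cdot\,)}\tau_e^{-\alpha_e},$$
and send $u_i$ to the vertex $(u,\tau^ig_uL_u)$ of $\Lambda$.

Each $u$ belongs to some $e$, so no non-zero power of $\tau$ lies in $L_u$. Hence our map is injective. For $e=(u,v)$, the cosets $\tau^ig_uL_u$ and $\tau^jg_vL_v$ meet if and only if their projections to $Y_e$ do. This happens if and only if
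$$\tau_e^{\,i-j-\alpha_e}\in\langle y_{e,1},\dots,y_{e,m_e-1}\rangle\langle y_{e,2},\dots,y_{e,m_e}\rangle,$$
which by \eqref{eq:cone} means that $u_i\sim v_j$. Thus $\ga$ is a full subgraph of $\Lambda$, on which $\tau$ acts as $t$. It follows that $A(\ga)\rtimes\langle t\rangle$ embeds in $A(\Lambda)\rtimes B_T\cong B$.
\end{proof}

The second construction provides finite presentations. Let $\cS$ be a finite set, whose elements we call \emph{particles}, and let $m\ge2$. Let $\ga$ be a graph with vertices $s(k)$, where $s\in\cS$ and $1\le k\le m$. We assume that $s(k)\not\sim s(l)$ for all $s,k,l$, and that the following hold for all distinct $r,s\in\cS$.
\begin{itemize}
\item[(C1)] If $r(k)\sim s(l)$ and $k'\le k\le l\le l'$, then $r(k')\sim s(l')$.
\item[(C2)] If $r(k+1)\sim s(k)$, then $r(k)\sim s(k+1)$. Moreover, in this case either $r(p)\sim s(q)$ for all $p,q\le k$, or $r(p)\sim s(q)$ for all $p,q\ge k+1$.
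\end{itemize}
Put
$$\hat s=s(1)s(2)\cdots s(m),\qquad K=\langle\hat s\mid s\in\cS\rangle\leqslant A(\ga).$$

Let $C_s$ be a circle with vertices $0,\dots,m-1$ and oriented edges $s(1),\dots,s(m)$, where $s(k)$ runs from $k-1$ to $k$ modulo $m$. For $r\neq s$ let $X_{rs}\subseteq C_r\times C_s$ be the union of $C_r\times\{0\}$, $\{0\}\times C_s$ and the closed squares $r(k)\times s(l)$ with $r(k)\sim s(l)$. Let $X$ be the subcomplex of $\prod_s C_s$ formed by the points whose projection to each $C_r\times C_s$ lies in $X_{rs}$. The edges of $X$ are labelled by vertices of $\ga$. This is a state complex in the spirit of Abrams and Ghrist \cite{A-G}.

\begin{prop}\label{prop:states}
The component of $X$ containing the vertex $0=(0,\dots,0)$ is a compact non-positively curved cube complex with fundamental group $K$. For each vertex $y$ of $X$, the labels of all closed edge paths at $y$ lie in one conjugate of $K$.
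\end{prop}

\begin{proof}
The labels of a cube of $X$ are pairwise adjacent, so $X$ maps to the Salvetti complex of $\ga$. At any vertex, distinct outgoing edges have distinct labels, and so do distinct incoming edges. Edges at a vertex with pairwise adjacent labels belong to different particles. The cube which they span lies in $X$, as one sees by projecting it to each $C_r\times C_s$. So the map is a local isometry. Hence $X$ is non-positively curved, and taking labels embeds $\pi_1(X,0)$ in $A(\ga)$ (see \cite{H-W}). The image contains $K$, because each $\hat s$ labels a loop at $0$.

For a vertex $x=(x_s)$ of $X$, call $s$ \emph{active} if $x_s\neq0$, and write
$$s^-=s(1)\cdots s(x_s),\qquad s^+=s(x_s+1)\cdots s(m).$$
Let $r\ne s$ be active, with $x_r\le x_s$. Then $r(k)\sim s(l)$ for some $k\in\{x_r,x_r+1\}$ and $l\in\{x_s,x_s+1\}$. If $k\le l$, then (C1) gives $r(x_r)\sim s(x_s+1)$. If $k>l$, then $x_r=x_s=l=k-1$, and (C2) gives the same conclusion. Applying (C1) and (C2) again, we obtain:
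\begin{itemize}
\item[(a)] $r^-$ commutes with $s^+$;
\item[(b)] if $x_r=x_s$, then $r^-$ commutes with $s^-$, or $r^+$ commutes with $s^+$.
\end{itemize}

List the active particles as $s_1,\dots,s_p$ so that $x_{s_1}\ge\dots\ge x_{s_p}$. By (a),
$$\hat s_1\cdots\hat s_p=(s_1^-\cdots s_p^-)(s_1^+\cdots s_p^+).$$
Therefore we have an equality of cosets
$$\kappa(x):=K\,s_1^-\cdots s_p^-=K\,(s_1^+\cdots s_p^+)^{-1}.$$
By (b), exchanging two consecutive particles with equal positions leaves one of these two expressions unchanged. Hence $\kappa(x)$ does not depend on the choice of the list.

Now consider an edge of $X$ from $x$ to $x'$ with label $s(k)$. We claim that $\kappa(x')=\kappa(x)s(k)$. Let $r\ne s$ be active with $x_r\le k-1$. The projection of our edge to $X_{rs}$ is a side of a square $r(j)\times s(k)$ of $X_{rs}$, with $j\in\{x_r,x_r+1\}$. Since $j\le k$, (C1) shows that $s(k)$ commutes with $r^-$.

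Order the particles by decreasing position, placing $s$ after the others in positions $\ge k$ and before the others in positions $\le k-1$. (If $k=1$, then $s^-$ is the empty word.) Multiplying the corresponding product on the right by $s(k)$ just replaces $s^-$ by $s^-s(k)$. If $k<m$, the result represents $\kappa(x')$. If $k=m$, then $s$ comes first, and the result is $\hat s$ times a representative of $\kappa(x')$. This proves the claim.

So if $g$ labels a closed edge path at $y$, then $\kappa(y)g=\kappa(y)$. That is, $g\in\gamma^{-1}K\gamma$, where $\kappa(y)=K\gamma$. For $y=0$ we get $g\in K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
It is enough to treat the case $H=A(\ga_0)$, where $\ga_0$ is a graph with vertices $1,\dots,N$. Call an ordered pair $(v,w)$ of vertices of $\ga_0$ a \emph{conflict} if $v\not\sim w$. In particular, each $(v,v)$ is a conflict. Put
$$m=6N+1,\qquad \lambda_a=1,\qquad\lambda_b=2,\qquad Z_n=\{k\in\Z\mid 3n<k\le 3n+m\}.$$

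We use particles $a_i,b_i$, for $i\in\Z$. Define a graph $\ga$ on the vertices $a_i(k)$, $b_i(k)$, where $1\le k\le m$, by the following rules.
\begin{itemize}
\item[(E1)] For $|k-l|\ge2$, we have $a_i(k)\sim b_j(l)$ if and only if $|j-i|\le m$.
\item[(E2)] For $|k-l|\le1$, we have $a_i(k)\sim b_j(l)$ if and only if $k$ or $l$ belongs to $Z_{j-i}$.
\item[(E3)] For $c\in\{a,b\}$ and $k\le l$, we have $c_i(k)\sim c_j(l)$ if and only if $l\ge k+2$, $1\le j-i\le m$, and no conflict $(v,w)$ satisfies all three inequalities
\begin{equation}\label{eq:conflict}
3v\le k,\qquad l\le m+1-3w,\qquad j-i\ge m-\lambda_c(v+w).
\end{equation}
\end{itemize}
Informally, $a_i$ and $b_j$ may overtake one another only in the zone $Z_{j-i}$, while particles of the same type never overtake one another. Note that the subscripts of adjacent vertices differ by at most $m$.

\begin{lemma}\label{lem:check}
The graph $\ga$ satisfies the hypotheses of Proposition \ref{prop:periodic}, where $t$ increases the subscripts by $1$. Any finite set of particles satisfies the hypotheses of Proposition \ref{prop:states}.
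\end{lemma}

\begin{proof}
The rules involve the subscripts only through $j-i$. We have $a_i(k)\sim b_i(k)$, and (E3) gives no edges when $k=l$ or $i=j$. Fix $k$ and $l$. The permitted values of $j-i$ form the interval $[-m,m]$ in (E1), the union of two finite intervals containing $0$ in (E2), and an initial segment of $[1,m]$ in (E3). This proves the first statement.

For two particles of the same type (C2) is vacuous. Condition (C1) holds because the inequalities \eqref{eq:conflict} for $k',l'$ imply those for $k,l$ whenever $k'\le k\le l\le l'$.

For $a_i$ and $b_j$ the rules are symmetric in $k$ and $l$, and there are no edges unless $|j-i|\le m$. So (C1) follows from (E1) if $l'-k'\ge2$. Otherwise $\{k,l\}\subseteq\{k',l'\}$, and it follows from (E2). For (C2), suppose that $k$ or $k+1$ lies in $Z_{j-i}$. The set $Z_{j-i}\cap[1,m]$ is an initial or a terminal segment of $[1,m]$. Hence it contains $[1,k]$ or $[k+1,m]$, and (C2) follows.
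\end{proof}

For a finite interval $I\subset\Z$, let $A_I\leqslant A(\ga)$ be the full subgroup generated by the vertices with subscripts in $I$, and let $K_I=\langle\hat a_i,\hat b_i\mid i\in I\rangle\leqslant A_I$.

\begin{lemma}\label{lem:embed}
The group $A(\ga_0)$ embeds in $K_{[0,m]}$.
\end{lemma}

\begin{proof}
Let $X$ be the complex associated to the particles with subscripts in $[0,m]$. For $1\le v\le N$ consider the pairs of particles
$$P_v=(a_v,b_{2v}),\qquad Q_v=(a_{m-v},b_{m-2v}).$$
Number these pairs from $1$ to $2N$ in the order $P_1,\dots,P_N,Q_N,\dots,Q_1$. In this order the subscripts of the $a$-particles increase strictly, and so do those of the $b$-particles. Define
$$\alpha_v=a_v(3v),\quad \beta_v=b_{2v}(3v),\quad \alpha'_v=a_{m-v}(m+1-3v),\quad\beta'_v=b_{m-2v}(m+1-3v).$$
By (E2) and (E3),
\begin{equation}\label{eq:nonadj}
\alpha_v\not\sim\beta_v,\quad \alpha'_v\not\sim\beta'_v,\quad\text{and}\quad \alpha_v\not\sim\alpha'_w,\quad\beta_v\not\sim\beta'_w\ \text{ for each conflict }(v,w).
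\end{equation}
We shall also need the following statement.
\begin{itemize}
\item[$(*)$] Let $r$ belong to the $e$-th pair and $s$ to the $f$-th pair, where $e<f$. If $k\le 3e$ and $l\ge 3f-1$, then $r(k)\sim s(l)$, unless $(r(k),s(l))$ is $(\alpha_v,\alpha'_w)$ or $(\beta_v,\beta'_w)$ for a conflict $(v,w)$.
\end{itemize}
For particles of different types this is (E1). For particles of the same type, suppose that a conflict $(v,w)$ satisfies \eqref{eq:conflict}. The pair $Q_w$ has number $f'=2N+1-w$, and $m+1-3w=3f'-1$. So the first two inequalities give $v\le e$ and $f\le f'$. The third says that the subscripts of $r$ and $s$ differ by at least as much as those of the corresponding particles of $P_v$ and $Q_w$. Hence $e=v$ and $f=f'$, and then $k=3v$ and $l=m+1-3w$. This proves $(*)$.

\smallskip
\emph{Paths for single pairs.} Put $p=3v$, and let the pair $P_v$ move through the positions
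$$(p-1,p-2),\ (p,p-2),\ (p,p-1),\ (p,p),\ (p-1,p),\ (p-2,p),\ (p-2,p-1).$$
The first three edges of this path are sides of the squares
$$a_v(p)\times b_{2v}(p-2),\qquad a_v(p+1)\times b_{2v}(p-1),\qquad a_v(p+1)\times b_{2v}(p).$$
These squares lie in $X_{a_vb_{2v}}$ by (E1) and (E2), since $p+1\in Z_v$. The last three edges are symmetric to the first three. So the path lies in $X_{a_vb_{2v}}$. Its label is
$$\mu_v=a_v(p)\,b_{2v}(p-1)\,b_{2v}(p)\,a_v(p)^{-1}\,a_v(p-1)^{-1}\,b_{2v}(p)^{-1}.$$
Rules (E1) and (E2) are unchanged when $k$, $l$ and $j-i$ are replaced by $m+1-k$, $m+1-l$ and $i-j$. So the reflection $x\mapsto m-x$ turns this path into a path for the pair $Q_v$. Let $\nu_v$ be its label.

Along these paths the $e$-th pair stays in the positions $[3e-2,3e]$ and uses only the edges numbered $3e-1$ and $3e$. Say that a pair is \emph{at rest} when it is at one of the two ends of its path. If the $e$-th pair is at rest, then its positions are at most $3e-1$ when it is a $P$-pair, and at least $3e-1$ when it is a $Q$-pair.

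\smallskip
\emph{Closed paths in $X$.} Let one pair follow its path, while the other pairs are at rest and all remaining particles are at $0$. We check that each edge of the resulting path lies in $X$. The only projections not yet dealt with are those to $C_r\times C_s$, where $r$ is in the $e$-th pair, $s$ is in the $f$-th pair, and $e<f$.

Let $k$ be the number of the edge traversed by $r$ if $r$ moves, and $k=x_r$ otherwise. Let $l$ be the number of the edge traversed by $s$ if $s$ moves, and $l=x_s+1$ otherwise. The projection is a face of $r(k)\times s(l)$, and we have $k\le 3e$ and $l\ge 3f-1$. The exception in $(*)$ needs a $P$-pair with $k=3e$ and a $Q$-pair with $l=3f-1$. It cannot occur, because one of the two pairs is at rest. So the edge lies in $X$.

Let $y$ be the vertex at which each pair is at the start of its path and the remaining particles are at $0$. We have shown that
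$$h_v=\mu_v\nu_v\mu_v^{-1}\nu_v^{-1}$$
labels a closed path at $y$. By Proposition \ref{prop:states}, the elements $h_1,\dots,h_N$ lie in one conjugate of $K_{[0,m]}$. If $v\sim w$ in $\ga_0$, then by $(*)$ every letter of $h_v$ commutes with every letter of $h_w$. Thus $v\mapsto h_v$ defines a homomorphism from $A(\ga_0)$ to that conjugate.

\smallskip
\emph{Injectivity.} Compose this homomorphism with the retraction onto the full subgroup generated by all the $\alpha_v,\beta_v,\alpha'_v,\beta'_v$. The words $\mu_v$ and $\nu_v$ become
$$\bar\mu_v=\alpha_v\beta_v\alpha_v^{-1}\beta_v^{-1},\qquad\bar\nu_v=(\alpha'_v)^{-1}(\beta'_v)^{-1}\alpha'_v\beta'_v .$$
Take a non-empty reduced word $W$ for $A(\ga_0)$, and replace each letter $v$ by $\bar\mu_v\bar\nu_v\bar\mu_v^{-1}\bar\nu_v^{-1}$. We claim that the new word is reduced.

Between two successive blocks $\bar\mu_v^{\pm1}$ there is always a block $\bar\nu_w^{\pm1}$ for which $(v,w)$ is a conflict. Indeed, we can take $w=v$ if the two blocks come from one letter of $W$, or from two letters with the same sign. If they come from successive occurrences of $v$ with opposite signs, then $W$ has a letter $w^{\pm1}$ between them with $w\not\sim v$. Since conflicts are symmetric, the same holds with $\bar\mu$ and $\bar\nu$ exchanged.

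Now \eqref{eq:nonadj} shows that any two successive occurrences of a generator, whether in one block or in different blocks, are separated by a letter not adjacent to it. So the new word is reduced and non-empty, and the homomorphism is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
$$G=\langle\hat a_0,\hat b_0,t\rangle\leqslant A(\ga)\rtimes\langle t\rangle .$$
By Lemma \ref{lem:check} and Proposition \ref{prop:periodic}, $G\in\cA$. It contains $K_{[0,m]}$, and hence contains $A(\ga_0)$ by Lemma \ref{lem:embed}.

The subscripts of adjacent vertices of $\ga$ differ by at most $m$. Comparing presentations, we see that $A(\ga)\rtimes\langle t\rangle$ is the HNN-extension of $A_{[0,m]}$ in which $t$ conjugates $A_{[0,m-1]}$ to $A_{[1,m]}$. For an interval $I\subseteq[0,m]$, the retraction onto $A_I$ maps $K_{[0,m]}$ onto $K_I$. Therefore $K_{[0,m]}\cap A_I=K_I$. By Britton's lemma, it follows that $G$ is the HNN-extension of $K_{[0,m]}$ in which $t$ conjugates $K_{[0,m-1]}$ to $K_{[1,m]}$.

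These three groups have finite classifying spaces by Proposition \ref{prop:states}. Hence so does $G$, and in particular $G$ is finitely presented.
\end{proof}

\begin{rem}\label{rem:cd}
One can also obtain a $3$-generated finitely presented group in $\cA$ of any prescribed cohomological dimension $d\ge2$. Take $\ga_0$ complete with $N=d$, and arrange the particles in the sequence $\dots,a_0,b_0,a_1,b_1,\dots$. For a set $J$ of consecutive particles put $K(J)=\langle\hat s\mid s\in J\rangle$, and let $d_r$ be the maximum of $\cd(K(J))$ over $|J|=r$.

By Lemma \ref{lem:unfold}, the retraction killing the vertices of one particle has free kernel, so $d_{r+1}\le d_r+1$. Also $d_1=1$ and $d_{2m+2}\ge d$. Hence there is an $r$ with $d_r=d-1$ and $d_{r+1}=d$.

Delete from $\ga$ all edges between particles more than $r$ places apart. Proposition \ref{prop:periodic} still applies. The same retraction argument as above shows that the new group $G$ is the fundamental group of a finite graph of groups. Its vertex groups are the $K(J)$ with $|J|=r+1$, and its edge groups are the $K(J)$ with $|J|=r$, both taken up to the shift. So $G$ is finitely presented and $\cd(G)=d$ (see \cite[Ch.~VIII.2]{Brown}). We do not claim that this particular group contains $\Z^d$.
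\end{rem}

\section{Special HNN-extensions with respect to arbitrary subgroups}
The new ingredient in Theorem \ref{thm:core} is a bound, depending only on the dimension, for the length of certain chains of parabolic subgroups.

\begin{lemma}\label{lem:chain}
Let $A$ be a right angled Artin group with $\cd(A)=d\ge1$, and let $S\subseteq A$. Suppose that $P_0,P_1,\dots$ are parabolic subgroups such that
$$P_{j+1}=\pc\Bigl(P_j\cup\bigcup_{s\in S}sP_js^{-1}\Bigr)\quad\text{for all } j .$$
Then $P_j=P_{j+1}$ for some $j<2d$.
\end{lemma}

\begin{proof}
Suppose that $P_0<P_1<\dots<P_{2d}$ are all distinct. In particular, $P_0\ne\{1\}$.

If $gA_Ug^{-1}\leqslant A_{U'}$, then $U\subseteq U'$, as one sees in the abelianization. Applying $\rho_{U'}$ shows that we may take $g\in A_{U'}$. So, working down from $P_{2d}$, we can conjugate the chain and $S$ to arrange that $P_j=A_{U_j}$ with $\emptyset\ne U_0\subsetneq\dots\subsetneq U_{2d}$.

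Let $Y=\bigcup_{s\in S}\supp(s)$. The definition of $P_{j+1}$ gives $U_{j+1}\subseteq U_j\cup Y$. Let $j<2d$ and $s\in S$, and put $\rho=\rho_{U_{j+1}}$. For $x\in A_{U_j}$ the element $sxs^{-1}$ is fixed by $\rho$, so $\rho(s)^{-1}s$ centralizes $A_{U_j}$. By \eqref{eq:norm}, $\supp(s)\subseteq U_{j+1}\cup\link(U_j)$. Thus $Y\setminus U_{j+1}\subseteq\link(U_j)$.

Choose $v_0\in U_0$, and $v_l\in U_l\setminus U_{l-1}\subseteq Y$ for $1\le l\le 2d$. If $l\ge j+2$, then $v_l\in Y\setminus U_{j+1}$, and so $v_l\sim v_j$. Hence $v_0,v_2,\dots,v_{2d}$ form a clique of size $d+1$, a contradiction.
\end{proof}

The middle part of the next proof adapts the argument of \cite[Prop.~5.2]{Min}.

\begin{proof}[Proof of Theorem \ref{thm:core}]
Regard the group \eqref{eq:HNN} as a subgroup of $A$. By Britton's lemma, $F\cap\C_A(z)=H$. We may assume that $S=S^{-1}$ and, after conjugating, that \eqref{eq:centr} holds. Write $|g|$ for the $S$-length of $g\in F$, and put
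$$M=\bigcap_{|g|\le 2d}gHg^{-1},\qquad M_j=\bigcup_{|g|\le j}gMg^{-1},\qquad P_j=\pc(M_j).$$
Then $N\leqslant M$, and $M_j\subseteq H$ for $j\le 2d$. By Lemma \ref{lem:chain} there is $j<2d$ with $P_j=P_{j+1}$. The subgroup $P=P_j$ is therefore normalized by $F$.

Let us show that $F\cap P\leqslant H$. Write $\rho_i=\rho_{T_i}$. By \eqref{eq:centr}, $\rho_i(H)\leqslant\langle z_i\rangle$. Let $J$ be the set of those $i$ for which $\rho_i(M_j)\ne\{1\}$. For $i\in J$ choose $x\in M_j$ with $\rho_i(x)=z_i^p$ and $p\ne0$. If $s\in S$, then $sxs^{-1}\in M_{j+1}\subseteq H$. So $\rho_i(s)$ conjugates $z_i^p$ to a power of $z_i$. Thus $\rho_i(s)$ and $z_i$ do not freely generate a free group, and by Baudisch's theorem they commute. Hence $\rho_i(F)\leqslant\langle z_i\rangle$ for all $i\in J$.

Put $Z=L\cup\bigcup_{i\in J}T_i$. Then $M_j\subseteq A_Z$, and so $P\leqslant A_Z$. Each $g\in F\cap A_Z$ satisfies
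$$g=\rho_L(g)\prod_{i\in J}\rho_i(g)\in\C_A(z).$$
Therefore $F\cap P\leqslant H$.

Since $F\cap P$ is normal in $F$, we obtain $M\leqslant F\cap P\leqslant N\leqslant M$. This proves (i), and shows that $F/N$ embeds in $\No_A(P)/P$. By \eqref{eq:norm}, the latter group is isomorphic to a full subgroup of $A$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B_d}]
We have $B_d\cong A(\ga)\rtimes\langle t\rangle$, where $\ga$ has vertices $a_i,b_i$ and its edges are $a_i\sim b_j$ for $|i-j|\le 2d$. So $B_d\in\cA$ by Proposition \ref{prop:periodic}.

The group $B_d$ is also the special HNN-extension, with stable letter $b$, of the free group $F=\langle a,t\rangle$ with respect to $H=\langle t^iat^{-i}\mid |i|\le 2d\rangle$. Hence $\cd(B_d)\le2$, with equality because $\langle a,b\rangle\cong\Z^2$.

An element $g\in F$ of length at most $2d$ has the form $ht^i$, with $h\in H$ and $|i|\le 2d$. So $gag^{-1}\in H$. If $B_d$ embedded in a right angled Artin group of dimension at most $d$, then by Theorem \ref{thm:core}(i) all conjugates of $a$ in $F$ would lie in $H$. But $t^{2d+1}at^{-2d-1}\notin H$.
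\end{proof}

\section{Finitely presented subdirect products of limit groups}
In this section $F$ is the free group on $a,b$. Call two tuples $u,v\in F^n$ \emph{separated} if the normal closure of $u_1^{-1}v_1,\dots,u_n^{-1}v_n$ has finite index in $F$. Let $\sigma(n)$ be the largest size of a family of pairwise separated tuples in $F^n$.

\begin{lemma}\label{lem:sigma}
For $n\ge3$ we have $\sigma(n-2)\le\delta(n)\le n+\sigma(n)$.
\end{lemma}

\begin{proof}
The second inequality is what the proofs of \cite[Thm.~1.4 and Prop.~3.4]{Min} establish. At most $n$ of the factors have abelian projection. Each remaining factor gives an epimorphism of the subgroup onto $F$, and the images of a generating $n$-tuple under these epimorphisms are pairwise separated.

For the first inequality, let $u^1,\dots,u^d\in F^{n-2}$ be pairwise separated. Let $N_{ij}\lhd F$ be the normal closure associated to $u^i$ and $u^j$. Let $H\leqslant F^d$ be generated by $(a,\dots,a)$, $(b,\dots,b)$ and the elements $(u^1_k,\dots,u^d_k)$, for $1\le k\le n-2$. The projection of $H$ to the factors $i$ and $j$ contains the diagonal and $N_{ij}\times\{1\}$, so it has finite index.

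By \cite[Thm.~A]{B-H-M-S}, a subgroup of a finite direct product of finitely presented groups is finitely presented if its projection to each pair of factors has finite index. So $H$ is finitely presented. Finally, consider the kernels of the projections of $H$ to the factors $j\neq i$. Their iterated commutator lies in the $i$-th factor. It is non-trivial, because it contains the iterated commutator of the subgroups $N_{ij}$.
\end{proof}

\begin{prop}\label{prop:upper}
For all $n\in\N$ we have $\sigma(n)\le 2^{44n^2}$.
\end{prop}

\begin{proof}
We follow \cite[Prop.~3.4]{Min}. Let $D_r$ be the Zassenhaus filtration of $F$ at the prime $2$. By the Golod--Shafarevich theorem (see \cite{Ershov}), the quotient of $F$ by $n$ relators lying in $D_r$ is infinite if $1-2\tau+n\tau^r<0$ for some $\tau\in(0,1)$.

Let $r$ be the least positive integer with $2^r/r\ge en$, so that $2^r/r<2en$. Then $\tau=(1+1/r)/2$ satisfies the Golod--Shafarevich inequality. Hence separated tuples have distinct images in $(F/D_r)^n$.

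Let $\gamma_l$ be the lower central series of $F$. By Witt's formula, $\gamma_l/\gamma_{l+1}$ has rank at most $2^l/l$. The $2^j$-th power of an element of $\gamma_l$ lies in $D_{2^jl}$, and $2^{r-l}l\ge r$ for $l\le r$. So $\gamma_r\leqslant D_r$, and the exponent of $\gamma_lD_r/\gamma_{l+1}D_r$ divides $2^{r-l}$. Using $l(r-l+1)\ge r$, we obtain
$$\log_2|F/D_r|\le\sum_{l=1}^{r-1}(r-l)\frac{2^l}{l}\le\frac{2^r}{r}\sum_{i\ge1}\frac{i(i+1)}{2^i}=\frac{8\cdot2^r}{r}<44n .\qedhere$$
\end{proof}

For the lower bound we need a short list of words whose values are well spread in every infinite quotient of $F$ at once. The list is built by the derandomized squaring of \cite{R-V}; see \cite{H-P-V} for related results on permutation branching programs of unbounded width. We analyse it using generalized singular numbers in place of the spectral gap.

\begin{prop}\label{prop:spread}
There is a constant $C$ with the following property. For every integer $h\ge2$ there are $w_1,\dots,w_q\in F$, with $q\le h^C$, such that for each epimorphism $\pi$ from $F$ to an infinite group,
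$$|\{(i,j)\mid \pi(w_i)=\pi(w_j)\}|\le q^2/h .$$
\end{prop}

\begin{proof}
Let $\pi:F\to Q$ be such an epimorphism. The list that we construct will not depend on $\pi$. For $w\in F$ let $\lambda(w)$ be left translation by $\pi(w)$ on $\ell^2(Q)$. These operators generate the group von Neumann algebra of $Q$, with trace $\tr(T)=\langle T\delta_1,\delta_1\rangle$. For $T$ in this algebra put
$$s_x(T)=\inf\{\|Tp\| \mid p\text{ is a projection in the algebra with }\tr(1-p)\le x\}.$$
By \cite[\S2]{F-K}, $s_x(T)$ is non-increasing in $x$, is at most $\|T\|$, and satisfies
$$s_x(T+T')\le s_x(T)+\|T'\|,\qquad s_x(T^*T)=s_x(T)^2,\qquad \tr(T^*T)=\int_0^1s_x(T)^2\,dx .$$
Fix $x=1/(2h)$. For a list $\Sigma=(w_1,\dots,w_q)$ put $P_\Sigma=\frac1q\sum_i\lambda(w_i)$ and $s(\Sigma)=s_x(P_\Sigma)$. The proportion of pairs with $\pi(w_i)=\pi(w_j)$ equals $\tr(P_\Sigma^*P_\Sigma)$, which is at most $x+s(\Sigma)^2$. So it suffices to find a list of length $h^{O(1)}$ with $s(\Sigma)\le 1/(2h)$.

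\smallskip
\emph{The initial list.} Let $\Sigma_0=(1,a,b)$, $P=P_{\Sigma_0}$ and $\eta=(x/6)^2$. We use a standard spectral estimate (compare \cite{L-O}). Let $p$ be the spectral projection of $P^*P$ for the interval $(1-\eta,1]$, and let $f=p\delta_1$. Then $f(1)=\|f\|^2=\tr(p)$, and
$$\|f-\lambda(a)f\|^2+\|f-\lambda(b)f\|^2\le9(\|f\|^2-\|Pf\|^2)\le 9\eta\|f\|^2 .$$
Since $Q$ is infinite, its Cayley graph contains an infinite simple path $1=g_0,g_1,\dots$. As $f(g_i)\to0$, the Cauchy--Schwarz inequality gives
$$\tr(p)^2\le\sum_i|f(g_i)-f(g_{i+1})|\bigl(|f(g_i)|+|f(g_{i+1})|\bigr)\le 6\sqrt\eta\,\|f\|^2=x\tr(p).$$
Hence $\tr(p)\le x$, and so $s(\Sigma_0)\le\|P(1-p)\|\le 1-\eta/2=1-1/(288h^2)$.

\smallskip
\emph{Squaring.} Let $\Sigma$ have length $q$, and let $0<\varepsilon\le1/2$. There is a regular multigraph on $\{1,\dots,q\}$, of degree at most $\varepsilon^{-C'}$, whose normalized adjacency matrix $W$ has norm at most $\varepsilon$ on the vectors with sum zero. Here $C'$ is an absolute constant; such graphs are obtained as powers of bounded degree expanders \cite[Ch.~4]{Vadhan}. Let $\Sigma'$ be the list of the words $w_i^{-1}w_j$, where $(i,j)$ runs over the oriented edges.

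We can write $W=(1-\varepsilon)J+\varepsilon E$, where all entries of $J$ equal $1/q$ and $\|E\|\le1$. Let $U$ be the isometry $f\mapsto q^{-1/2}(\lambda(w_j)f)_{j=1}^q$. Then
$$P_{\Sigma'}=U^*(W\otimes1)U=(1-\varepsilon)P_\Sigma^*P_\Sigma+\varepsilon\,U^*(E\otimes1)U,$$
and therefore
\begin{equation}\label{eq:square}
s(\Sigma')\le(1-\varepsilon)s(\Sigma)^2+\varepsilon .
\end{equation}

\smallskip
\emph{Iteration.} First take $\varepsilon=1/100$. If $s(\Sigma)\le1-\theta$ with $0<\theta\le3/4$, then \eqref{eq:square} gives $s(\Sigma')\le1-1.2\,\theta$. So $O(\log h)$ squarings of $\Sigma_0$ produce a list of length $h^{O(1)}$ with $s\le1/4$.

Next, if $s(\Sigma)\le\xi\le1/4$, take $\varepsilon=\xi^2$. Then $s(\Sigma')\le2\xi^2\le\xi^{3/2}$. Start from $\xi=1/4$, and replace $\xi$ by $\xi^{3/2}$ in this way until $\xi\le1/(2h)$. The numbers $\log(1/\varepsilon)$ used in this stage form a geometric progression with sum at most $6\log(2h)$. So the length of the list is multiplied by at most $(2h)^{6C'}$, and the proof is complete.
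\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
The upper bound follows from Lemma \ref{lem:sigma} and Proposition \ref{prop:upper}. For the lower bound it suffices to show that $\log\sigma(n)\ge c'n\log n$ for some $c'>0$ and all large $n$.

Apply Proposition \ref{prop:spread} with $h=\lfloor n^{1/(2C)}\rfloor$, so that $q\le\sqrt n$. Put $d=\lfloor h^{n/3}\rfloor$. Choose $d$ tuples in $F^n$, each entry being $w_i$ for an independent uniformly random index $i$.

Every infinite quotient of $F$ partitions $\{1,\dots,q\}$ according to the images of the $w_i$. At most $q^q$ partitions arise in this way. For each of them, two random indices lie in the same class with probability at most $1/h$. If two of our tuples are not separated, then for one of these partitions their indices lie in the same class in all $n$ coordinates. So the probability that some two tuples are not separated is at most
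$$d^2q^qh^{-n}\le q^qh^{-n/3},$$
which is less than $1$ for large $n$. Hence $\sigma(n)\ge\lfloor h^{n/3}\rfloor$, as required.
\end{proof}

\begin{rem}\label{rem:barrier}
Let $T$ be a $2$-generated finite group. If $\sigma(n)>|T|^n$, then two separated tuples have the same image in $T^n$. So $T$ is a quotient of a finite group with two generators and $n$ relators. Thus, if $\log\delta(n)/(n\log n)$ tends to infinity, then every such $T$ is a quotient of a finite group with $|T|^{o(1)}$ relators, and quadratic growth would give $O(\log|T|)$ relators. These are weak forms of the problem of finding short presentations for finite groups. According to \cite{G-K-L}, the solution of the last case of that problem, the Ree groups, has been announced but not yet published.
\end{rem}

\end{document}
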